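\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\stHom}{\underline{\mathrm{Hom}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Endo}{\mathrm{End}}
\newcommand{\stEndo}{\underline{\mathrm{End}}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\StPic}{\mathrm{StPic}}
\newcommand{\DPic}{\mathrm{DPic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\gdim}{\mathrm{gdim}\,}
\newcommand{\rad}{\mathrm{rad}\,}
\newcommand{\coker}{\mathrm{coker}\,}
\newcommand{\rmod}{\mbox{mod-}}
\newcommand{\stmod}{\mbox{\underline{mod}-}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\bnc}[2]{\left(\begin{smallmatrix} #1 \\ #2 \end{smallmatrix}\right)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
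\newcommand{\U}{\mathcal{U}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{therm}{Theorem}[section]
\newtheorem{defin}[therm]{Definition}
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Infinitely generated stable and derived Picard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stable Picard group of a local symmetric algebra need not be finitely generated modulo outer automorphisms.  Thus Puig's finiteness theorem for endo-trivial modules does not extend beyond group algebras in this form.  Our example has dimension $16$ and carries infinitely many independent spherical stable twists, one for each dimension of a simple $U_q(\mathfrak{sl}_2)$-module.  The same modules yield an algebra of global dimension $3$ whose derived Picard group is not finitely generated modulo its identity component.
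\end{abstract}

\maketitle

\section{Introduction}

The symmetries of the derived and stable categories of a finite-dimensional algebra $\Lambda$ are recorded by two groups: the derived Picard group $\DPic(\Lambda)$ and, when $\Lambda$ is self-injective, the stable Picard group $\StPic(\Lambda)$.  Each has a continuous part, which is well understood.  By work of Huisgen-Zimmermann and Saor\'{\i}n \cite{HS}, Yekutieli \cite{Yek} and Rouquier \cite{Rou}, the identity component $\Out^0(\Lambda)$ of the outer automorphism group is a normal subgroup of both.  Far less is known about the discrete quotients
$$\StPic(\Lambda)/\Out^0(\Lambda) \qquad \mbox{and} \qquad \DPic(\Lambda)/\Out^0(\Lambda).$$
They matter for classification problems (see \cite{LCLX} for a recent instance), and the first question to ask about them is whether they are always finitely generated.

There is good evidence for a positive answer.  If $P$ is a finite $p$-group and $k$ has characteristic $p$, then $\StPic(kP)$ is generated by $\Out(kP)$ and the group of endo-trivial modules \cite{Lin, CR}, and Puig proved that the latter group is finitely generated \cite{Pui}.  Carlson and Nakano have asked for the same finiteness over finite group schemes \cite{CN}.  The derived Picard groups of hereditary algebras \cite{MY} and of self-injective Nakayama algebras \cite{VZ} also have finitely generated discrete quotients.  On the other hand, the parallel question for automorphism groups of smooth projective varieties has a negative answer, due to Lesieutre \cite{Les} and, for surfaces, to Dinh and Oguiso \cite{DO}.  We know of no earlier example of a finite-dimensional algebra for which either quotient fails to be finitely generated.  In this article we give such examples for both groups.  The stable example is local and symmetric, just like $kP$.

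Our starting point is a construction of Dugas \cite{Dug}, who freed certain endo-trivial modules from the Hopf algebra structure of $kP$.  He takes a local symmetric algebra $A$ that is free over a subalgebra $R \cong k[x]/(x^m)$, and shows that the cone of the multiplication map $A \otimes_R A \rightarrow A$ gives an auto-equivalence of $\stmod A$ whenever $k \otimes_R A$ has a two-dimensional stable endomorphism ring.  These {\it spherical stable twists} are analogues of the twists of Seidel and Thomas \cite{ST}.  We apply this idea to square-zero {\it matrices} over $A$, of unbounded size.  Square-zero matrices with entries of degree one correspond to representations of the quadratic dual of $A$, and so we choose $A$ in such a way that its dual has infinitely many isolated simple representations.

Let $k$ be an algebraically closed field of characteristic different from $2$, and let $q \in k^{\times}$ be an element that is not a root of unity.  Let $A$ be the $k$-algebra with generators $a,b,e,f$ and relations
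\begin{equation}\label{eq:rel}
\begin{gathered}
e^2=f^2=0, \qquad a^2=b^2=fe=-ef, \qquad ab=ba,\\
ea=-q\,ae, \qquad af=-q\,fa, \qquad be=q\,eb, \qquad fb=q\,bf.
\end{gathered}
\end{equation}

\begin{therm}[cf. Theorem \ref{thm:stable}]  The algebra $A$ is local and symmetric of dimension $16$.  It has spherical stable twists $\sigma_0, \sigma_1, \sigma_2, \ldots$ that form a basis of a free abelian subgroup of $\StPic(A)$.  This subgroup embeds in an abelian quotient of a subgroup of finite index in $\StPic(A)/\Out^0(A)$.  In particular, $\StPic(A)/\Out^0(A)$ is not finitely generated.
\end{therm}

The derived category of a local algebra has only the obvious auto-equivalences, so for our second example we pass to the Beilinson algebra of $A$.

\begin{therm}[cf. Theorem \ref{thm:derived}]  There is a $k$-algebra $\Gamma$ of dimension $32$, with four simple modules and global dimension $3$, such that $\DPic(\Gamma)/\Out^0(\Gamma)$ is not finitely generated.
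\end{therm}

A finitely generated group may well contain a free abelian group of infinite rank, so it is not enough to produce many twists.  We also need some control over all the other auto-equivalences, and we obtain it without classifying them.  Rouquier's theorem and the conjugacy of maximal tori show that, up to $\Out^0$ and finite index, every auto-equivalence respects a certain grading.  Its effect on a simple module then defines a unit of the graded Grothendieck ring.  This refines the test with the ungraded Grothendieck group that is used in \cite[\S 5]{Dug}.  In our case the ring is not reduced, and the twists give infinitely many independent unipotent units.

The modules that we twist along have a known origin.  Up to signs, the quadratic dual of $A$ is the homogenized quantum $\mathfrak{sl}_2$ studied by Chirvasitu, Smith and Wong \cite{CSW}, a quantum version of the algebra of Le Bruyn and Smith \cite{LS}.  Our modules correspond to its fat points under Koszul duality \cite{Pri, BGG}.  We have chosen the signs so as to make $A$ symmetric, and we prove directly what we need about these modules.

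The paper is organized as follows.  Section 2 reduces the question of finite generation to one about graded bimodules.  In Section 3 we adapt the spherical stable twists of \cite{Dug} to modules of period two.  Section 4 concerns the algebra $A$ and its periodic modules.  The two main theorems are proved in Sections 5 and 6, and Section 7 contains an example and some open questions.

All algebras and modules are finite-dimensional over $k$, unless they are given as polynomial rings or as $U_q(\mathfrak{sl}_2)$.  Modules are right modules, and maps act on the left of their arguments.  We write $D = \Hom_k(-,k)$, we write $\Lambda^e$ for the enveloping algebra of $\Lambda$, and $\otimes$ means $\otimes_k$.  The stable category $\stmod \Lambda$ of a self-injective algebra has suspension $\Omega^{-1}$.  If $\Lambda$ is local, its simple module is denoted by $k$.  A bimodule is {\it left-right projective} if it is projective on each side.

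\section{Picard groups and gradings}

In this section we treat two situations together.
\begin{itemize}
\item[(S)] $\Lambda$ is a local symmetric algebra different from $k$, and $G = \StPic(\Lambda)$.  This is the group of stable isomorphism classes of left-right projective bimodules that induce stable self-equivalences of Morita type.
\item[(D)] $\Lambda$ is basic and connected of finite global dimension, and $G = \DPic(\Lambda)$.  This is the group of isomorphism classes of two-sided tilting complexes in $D^b(\rmod \Lambda^e)$.
\end{itemize}
Each element of $G$ has a {\it minimal representative}, unique up to isomorphism.  In case (S) it is a bimodule without projective summands, and in case (D) it is a minimal bounded complex of projective bimodules.  It is indecomposable, since its endomorphism ring in the stable or derived category is isomorphic to that of $\Lambda$, which is local.  Twisting the bimodule $\Lambda$ by automorphisms embeds $\Out(\Lambda)$ in $G$.  We rely on the following result.

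\begin{therm}[Rouquier \cite{Rou}; see also \cite{HS, Yek} for (D)]\label{thm:rouquier}  The subgroup $\Out^0(\Lambda)$ is normal in $G$, and conjugation by any element of $G$ is an automorphism of the algebraic group $\Out^0(\Lambda)$.
\end{therm}

A grading of $\Lambda$ by a lattice $X \cong \Z^r$ is the same thing as an action of the torus $\TT$ with character group $X$.  The next lemma is standard (see \cite{GG} for $r=1$), and we include a proof for completeness.

\begin{lemma}\label{lemma:gradings}  Let $\Lambda$ be any algebra graded by $X$.
\begin{enumerate}
\item An indecomposable $\Lambda$-module admits a grading if and only if it is isomorphic to its twist by every element of $\TT$.
\item Two gradings on an indecomposable module give isomorphic graded modules, up to a shift.
\item Every graded module is a direct sum of graded submodules that are indecomposable as ungraded modules.
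\end{enumerate}
\end{lemma}

\noindent
{\it Proof.}  (1) A graded module is clearly isomorphic to its twists.  Conversely, suppose that $M$ is isomorphic to all of its twists.  Then the algebraic group of pairs $(s,\gamma) \in \TT \times \GL(M)$ with $\gamma(m\lambda) = \gamma(m)s(\lambda)$ maps onto $\TT$, and hence so does a maximal torus of this group.  The weight spaces of that torus grade $M$ by a lattice containing $X$.  The weight spaces belonging to one coset of $X$ add up to a direct summand of $M$, so only one coset occurs.

(2) Decompose an ungraded isomorphism and its inverse into homogeneous components $\phi_d$ and $\psi_d$.  Then $1 = \sum_d \psi_{-d}\phi_d$ in a local ring, so some $\phi_d$ is an isomorphism.

(3) Suppose that $M$ is indecomposable as a graded module, so that $\Endo(M)^{\TT}$ is local.  The connected group $\TT$ preserves each simple factor of $\Endo(M)/\rad \Endo(M)$ and acts on it through a torus of the projective linear group.  It therefore fixes a complete set of primitive orthogonal idempotents.  These lie in a quotient of $\Endo(M)^{\TT}$, so there is only one of them, and $\Endo(M)$ is local.  $\Box$\\

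The lemma applies to bimodules.  It also applies to bounded complexes of bimodules, since complexes in a fixed range of degrees are the modules over a finite-dimensional algebra.

\begin{propos}\label{prop:frattini}  In situation (S) or (D), suppose that $\Lambda$ is graded by $X$ and that $\TT$ embeds as a maximal torus of $\Out^0(\Lambda)$.  Let $C$ and $N$ be the centralizer and the normalizer of $\TT$ in $G$.
\begin{enumerate}
\item An element of $G$ lies in $C$ if and only if it has a graded representative.  In this case its minimal representative has a grading, which is unique up to shift.
\item Assume that $N/C$ is finite.  Then $C/(C \cap \Out^0(\Lambda))$ is a subgroup of finite index in $G/\Out^0(\Lambda)$.
\end{enumerate}
\end{propos}

\noindent
{\it Proof.}  The class of $M$ commutes with $s \in \TT$ precisely when it is unchanged by twisting with $s$ on both sides.  For a minimal representative this means that $M$ is isomorphic to the twisted bimodule or complex.  So (1) follows from Lemma \ref{lemma:gradings}.

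For (2), let $\gamma \in G$.  By Theorem \ref{thm:rouquier}, $\gamma \TT \gamma^{-1}$ is a maximal torus of $\Out^0(\Lambda)$, and so it is conjugate to $\TT$ within $\Out^0(\Lambda)$.  Thus $G = \Out^0(\Lambda)\cdot N$, and $\Out^0(\Lambda) \cdot C$ has finite index in $G$.  $\Box$\\

Subgroups of finite index in a finitely generated group are finitely generated.  In the situation of (2), it therefore suffices for our purposes to find a homomorphism from $C$ to an abelian group which kills $C \cap \Out^0(\Lambda)$ and whose image has infinite rank.

\section{Spherical stable twists of period two}

In this section $A$ denotes any local symmetric algebra different from $k$.  We first recall how to recognize elements of $\StPic(A)$.  The following two facts are known (cf. \cite[\S 3]{Dug}), and they have short proofs in the local case.

\begin{lemma}\label{lemma:proj}  If $M$ is a left-right projective $(A,A)$-bimodule and $k \otimes_A M$ is a projective right module, then $M$ is a projective bimodule.
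\end{lemma}

\noindent
{\it Proof.}  A splitting of the map of right modules $M \rightarrow k \otimes_A M$ gives a bimodule map $A \otimes (k \otimes_A M) \rightarrow M$.  It is onto by Nakayama's lemma.  Since $M$ is free on the left, the two sides have the same dimension.  $\Box$\\

\begin{lemma}\label{lemma:ff}  Let $M$ be a left-right projective bimodule.  If $-\otimes_A M$ is fully faithful on $\stmod A$, then $M$ represents an element of $\StPic(A)$.
\end{lemma}

\noindent
{\it Proof.}  As $A$ is symmetric, $\Psi = -\otimes_A DM$ is both left and right adjoint to $\Phi = -\otimes_A M$.  The cone $Z$ of the counit $\Phi\Psi k \rightarrow k$ satisfies $\Psi Z = 0$, so there are no nonzero maps from $Z$ to the image of $\Phi$.  Hence $k \cong \Phi\Psi k \oplus Z$.  The nonzero object $\Phi k$ has a nonzero stable map to $k$, so $\Psi k \neq 0$, and it follows that $Z = 0$.  The unit and the counit are induced by bimodule maps $A \rightarrow M \otimes_A DM$ and $DM \otimes_A M \rightarrow A$.  Both become stable isomorphisms after applying $k \otimes_A -$, so their cones are projective by Lemma \ref{lemma:proj}.  $\Box$\\

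Let $R$ be the self-injective Nakayama algebra with two simple modules $S_+, S_-$ and radical square zero.  An $(R,A)$-bimodule $P$ amounts to a pair of $A$-modules $P_+, P_-$ together with maps $x_{\eps} : P_{-\eps} \rightarrow P_{\eps}$, for $\eps = \pm$, that form a complex
\begin{equation}\label{eq:periodic}
\cdots \longrightarrow P_- \stackrel{x_+}{\longrightarrow} P_+ \stackrel{x_-}{\longrightarrow} P_- \stackrel{x_+}{\longrightarrow} P_+ \longrightarrow \cdots.
\end{equation}
The bimodule is left-right projective if and only if this is an exact complex of projective $A$-modules.  In that case the modules $T_{\eps} := S_{\eps} \otimes_R P = \coker x_{\eps}$ satisfy $\Omega T_{\eps} \cong T_{-\eps}$ in $\stmod A$.

\begin{defin}  A left-right projective $(R,A)$-bimodule $P$ is {\bf spherical} if $\stHom_A(T_{\delta},T_{\eps})$ is one-dimensional for all four choices of the signs $\delta$ and $\eps$.  Put $P^* = \Hom_A(P,A)$.  The cone $\sigma_P$ of the evaluation map
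$$\mu : B_P := P^* \otimes_R P \longrightarrow A$$
in the stable category of bimodules is the {\bf spherical stable twist} along $P$.
\end{defin}

Since $P^* \cong DP$ is projective on both sides, $B_P$ is left-right projective.  The map $\mu$ is onto, because $P_A$ is free and nonzero.  Hence its kernel $M_P$ is also left-right projective, and $\sigma_P \cong \Omega^{-1}_{A^e}(M_P)$.

The functors $-\otimes_R P$ and $-\otimes_A P^*$ induce an adjoint pair between $\stmod R$ and $\stmod A$.  The category $\stmod R$ is semisimple, with simple objects $S_+$ and $S_-$.  It follows that there is a natural isomorphism
\begin{equation}\label{eq:ev}
Y \otimes_A B_P \cong \bigoplus_{\eps} \stHom_A(T_{\eps},Y) \otimes T_{\eps}
\end{equation}
in $\stmod A$, under which $1_Y \otimes \mu$ becomes evaluation.  The next proof follows that of \cite[Theorem 5.4]{Dug}.

\begin{therm}\label{thm:twist}  If $P$ is spherical, then $M_P$ and $\sigma_P$ represent elements of $\StPic(A)$.
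\end{therm}

\noindent
{\it Proof.}  Let $\mathcal{P}$ be the class of modules $Y$ with $\stHom_A(T_{\eps},Y) = 0$ for both signs.  It is closed under $\Omega^{\pm 1}$.  By the Auslander-Reiten formula $\stHom_A(Y,T_{\eps}) \cong D\stHom_A(T_{\eps},\Omega Y)$, it also consists of the modules with no stable maps to $T_+$ or $T_-$.  Thus $\{T_+,T_-\} \cup \mathcal{P}$ is a spanning class that is closed under shifts.  By Bridgeland's criterion \cite{Bri}, an exact functor with left and right adjoints is fully faithful once it is bijective on morphisms between shifts of objects of a spanning class.  We check this for $\Phi = -\otimes_A M_P$, and then Lemma \ref{lemma:ff} applies.

By (\ref{eq:ev}), $\Phi$ is isomorphic to $\Omega$ on $\mathcal{P}$.  Now choose nonzero stable maps $\alpha : T_- \rightarrow T_+$ and $\beta : T_+ \rightarrow T_-$.  The evaluation maps for $T_+$ and $T_-$ are split epimorphisms, and we obtain split triangles
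$$T_- \xrightarrow{\bnc{-\alpha}{1}} T_+ \oplus T_- \xrightarrow{(1\ \alpha)} T_+ \rightarrow \qquad \mbox{and} \qquad T_+ \xrightarrow{\bnc{-\beta}{1}} T_- \oplus T_+ \xrightarrow{(1\ \beta)} T_- \rightarrow.$$
Hence $\Phi T_{\eps} \cong T_{-\eps}$.  In particular, there are no maps in either direction between $\Phi T_{\eps}$ and $\Phi(\mathcal{P})$.

Write $\alpha\beta = c \cdot 1$ with $c \in k$.  The map that $\alpha$ induces from the second middle term to the first is $\left(\begin{smallmatrix} 0 & c \\ 1 & 0\end{smallmatrix}\right)$, and
$$\begin{pmatrix} 0 & c \\ 1 & 0 \end{pmatrix}\begin{pmatrix} -\beta \\ 1\end{pmatrix} = \begin{pmatrix} -\alpha \\ 1 \end{pmatrix}(-\beta).$$
So $\Phi(\alpha) = -\beta$, and by symmetry $\Phi(\beta) = -\alpha$.  Therefore $\Phi$ is bijective on each of the one-dimensional spaces $\stHom_A(T_{\delta},T_{\eps})$.  $\Box$\\

\begin{propos}\label{prop:commute}  Let $P$ and $P'$ be spherical, with associated modules $T_{\eps}$ and $T'_{\eps}$.  If there are no nonzero stable maps between the $T_{\delta}$ and the $T'_{\eps}$, then $\sigma_P$ and $\sigma_{P'}$ commute in $\StPic(A)$.
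\end{propos}

\noindent
{\it Proof.}  By (\ref{eq:ev}), the module $k \otimes_A B_P \otimes_A B_{P'}$ is projective.  So $B_P \otimes_A B_{P'}$ is a projective bimodule by Lemma \ref{lemma:proj}.  Tensoring the complexes $B_P \rightarrow A$ and $B_{P'} \rightarrow A$ gives an exact sequence
$$0 \rightarrow M_P \otimes_A M_{P'} \longrightarrow B_P \otimes_A B_{P'} \longrightarrow B_P \oplus B_{P'} \xrightarrow{(\mu\ \mu')} A \rightarrow 0.$$
Thus $M_P \otimes_A M_{P'}$ is a syzygy of the kernel of $(\mu\ \mu')$, and this description is symmetric in $P$ and $P'$.  Finally, $\Omega_{A^e}(A)$ is central in $\StPic(A)$, since tensoring with it on either side gives the bimodule syzygy.  $\Box$

\section{Set up and preliminary results}

From now on $A$ is the algebra defined by (\ref{eq:rel}).  We grade it by the free abelian group on two letters $t$ and $z$, written multiplicatively, by setting
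$$\deg a = \deg b = t, \qquad \deg e = tz, \qquad \deg f = tz^{-1}.$$
We call the exponent of $t$ the {\it length} and the exponent of $z$ the {\it weight}.  The graded dimension of a bigraded space $Y$ is a Laurent polynomial $\gdim Y \in \Z[t^{\pm 1},z^{\pm 1}]$.  We put
$$g = (1+t)(1+tz)(1+tz^{-1}) \qquad \mbox{and} \qquad h = (1+t)g.$$
Subscripts, as in $A_1$, and the superscript $\gr$ refer to the grading by length alone.  The shift $Y\gen{j}$ raises lengths by $j$.  Let $A'$ be the subalgebra of $A$ generated by $b$, $e$ and $f$.

\begin{lemma}\label{lemma:algebra}  The monomials $e^if^jb^la^m$ with exponents in $\{0,1\}$ form a basis of $A$.  We have $aA' = A'a$ and $A = A' \oplus aA'$, with $\gdim A' = g$ and $\gdim A = h$.  The algebra $A$ is local and symmetric, and $DA \cong A\gen{-4}$ as bigraded bimodules.
\end{lemma}

\noindent
{\it Proof.}  Suppose that $\theta$ is an automorphism of an algebra $\Lambda$, and that $c \in \Lambda$ satisfies $\theta(c) = c$ and $c\lambda = \theta^2(\lambda)c$ for all $\lambda$.  Then $y^2-c$ is normal in the skew polynomial ring $\Lambda[y;\theta]$, and the quotient is free over $\Lambda$ on $1$ and $y$.  We use this twice with $c = fe$, starting from the exterior algebra on $e$ and $f$.  First we adjoin $b$, with $\theta(e) = qe$ and $\theta(f) = q^{-1}f$.  Then we adjoin $a$, with $\theta(e) = -q^{-1}e$, $\theta(f) = -qf$ and $\theta(b) = b$.  The hypotheses hold because $fe$ is annihilated by $e$ and $f$ and commutes with $b$.  The resulting algebra has the presentation (\ref{eq:rel}), which proves all but the last sentence.  It is local, since $A_0 = k$.

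Let $\tau : A \rightarrow k$ be the coefficient of $efba$.  A word of length four with a repeated letter is zero in $A$, as one sees by rearranging it and using $a^2=b^2=fe$ and $e^2=f^2=0$.  So $(u,v) \mapsto \tau(uv)$ pairs each basis monomial with its complementary monomial and with no other, and this form is nondegenerate.  Moving $e$ to the right past $f$, $b$ and $a$ produces the scalars $-1$, $q^{-1}$ and $-q$, whose product is $1$.  The corresponding products for $f$, $b$ and $a$ are
$$(-1)(q)(-q^{-1}), \qquad (q)(q^{-1})(1) \qquad \mbox{and} \qquad (-q^{-1})(-q)(1),$$
which are also $1$.  Hence $\tau(yu) = \tau(uy)$ for each generator $y$ and all $u \in A$, and the form is symmetric.  $\Box$\\

Fix a square root of $q$.  For $n \geq 0$, let $V^n$ have basis $v_0, \ldots, v_n$, with $\deg v_i = z^i$.  Define operators on $V^n$ by
$$Kv_i = q^{n/2-i}v_i, \qquad Fv_i = v_{i+1}, \qquad Ev_i = \frac{(q^i-q^{-i})(q^{n+1-i}-q^{i-n-1})}{q-q^{-1}}\,v_{i-1},$$
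where $v_{-1} = v_{n+1} = 0$.  They satisfy
\begin{equation}\label{eq:EFK}
KE = qEK, \qquad KF = q^{-1}FK, \qquad EF-FE = K^2-K^{-2}.
\end{equation}
Let $P^n_+ = P^n_- = V^n \otimes A$, and define $x_{\eps} : P^n_{-\eps} \rightarrow P^n_{\eps}$ by
$$x_{\eps} = K \otimes a + \eps K^{-1} \otimes b + E \otimes e + F \otimes f,$$
where the generators of $A$ act by left multiplication.  These maps are homogeneous of degree $t$.  We write $T^n_{\eps} = \coker x_{\eps}$ and $w_n = \gdim V^n = 1+z+\cdots+z^n$.

\begin{lemma}\label{lemma:periodic}  These data define a left-right projective $(R,A)$-bimodule $P^n$.  The natural map $V^n \otimes A' \rightarrow T^n_{\eps}$ is bijective, so that $\gdim T^n_{\eps} = w_n g$.  Moreover $\Omega T^n_{\eps} \cong T^n_{-\eps}\gen{1}$.
\end{lemma}

\noindent
{\it Proof.}  We expand $x_{\eps}x_{-\eps}$.  By (\ref{eq:rel}), the terms in $a^2$, $b^2$, $ef$ and $fe$ add up to
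$$\bigl(K^2-K^{-2}-EF+FE\bigr) \otimes fe = 0,$$
and the terms in $ab$ and $ba$ cancel.  The remaining terms are
\begin{gather*}
(KE-qEK) \otimes ae, \qquad (FK-qKF) \otimes fa, \\
\eps(qK^{-1}E-EK^{-1}) \otimes eb, \qquad \eps(K^{-1}F-qFK^{-1}) \otimes bf,
\end{gather*}
which vanish by (\ref{eq:EFK}).  So we have a complex as in (\ref{eq:periodic}).

For $y \in A'$ we have $x_{\eps}(v \otimes y) \equiv Kv \otimes ay$ modulo $V^n \otimes A'$.  As $K$ is invertible, $x_{\eps}$ maps $V^n \otimes A'$ bijectively onto a complement of $V^n \otimes A'$.  Hence $x_+$ and $x_-$ both have rank at least $\frac{1}{2}\dim (V^n \otimes A)$.  Their product is zero, so equality holds, the complex is exact, and the other claims follow.  $\Box$\\

\begin{lemma}\label{lemma:lowdegree}  Let $T = T^m_{\delta}$ and $T' = T^n_{\eps}$.  Then $\Hom^{\gr}_A(T,T')$ is one-dimensional if $(m,\delta) = (n,\eps)$, and is zero otherwise.  Every extension of $T$ by $T'$ in the category of length-graded modules splits.
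\end{lemma}

\noindent
{\it Proof.}  Let $\mathcal{L}$ be the category of length-graded $A$-modules $Y$ for which the multiplication map $Y_0 \otimes A' \rightarrow Y$ is bijective.  It contains $T$ and $T'$, and it is closed under extensions.  For $Y$ in $\mathcal{L}$ there are unique operators $\sL,\sE,\sF$ on $Y_0$ such that
\begin{equation}\label{eq:operators}
va + (\sL v)b + (\sE v)e + (\sF v)f = 0 \qquad (v \in Y_0).
\end{equation}
A linear map $Y_0 \rightarrow Y'_0$ extends uniquely to an $A'$-linear map $Y \rightarrow Y'$.  Since $A'a = aA'$, the extension is $A$-linear if and only if the given map commutes with these three operators.

Multiply (\ref{eq:operators}) on the right by $a$.  Using (\ref{eq:rel}), we get
$$-v\,ef + (\sL v)ab - q(\sE v)ae - q^{-1}(\sF v)af = 0.$$
We eliminate $a$ by means of (\ref{eq:operators}) and compare the coefficients of $eb$, $fb$ and $ef$.  This gives
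$$\sE\sL = q^2\sL\sE, \qquad \sL\sF = q^2\sF\sL, \qquad q^{-1}\sE\sF - q\sF\sE = 1-\sL^2.$$
If $\sL$ is invertible, these say that the operators $\sE$, $(q^2-1)^{-1}\sF\sL^{-1}$ and $\sL^{-1}$ satisfy the usual relations for the generators $E$, $F$ and $K$ of $U_q(\mathfrak{sl}_2)$.

For $T^n_{\eps}$ we have $\sL = \eps K^{-2}$, $\sE = EK^{-1}$ and $\sF = FK^{-1}$ on $V^n$.  The eigenvalues $\eps q^{2i-n}$ of $\sL$ are distinct, and $\sE$ and $\sF$ map consecutive eigenspaces onto each other, so this representation is simple.  Its spectrum determines $(n,\eps)$, because $q$ is not a root of unity and $1 \neq -1$.  Schur's lemma now gives the first claim.

If $Y$ is a graded extension of $T$ by $T'$, then $\sL$ is invertible on $Y_0$, and so $Y_0$ is a $U_q(\mathfrak{sl}_2)$-module.  Under our assumptions on $k$ and $q$, all finite-dimensional $U_q(\mathfrak{sl}_2)$-modules are semisimple \cite[2.3, 2.9]{Jan}.  A splitting of $Y_0 \rightarrow T_0$ then extends to a splitting of $Y \rightarrow T$.  $\Box$\\

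\begin{propos}\label{prop:spherical}  Let $T = T^m_{\delta}$ and $T' = T^n_{\eps}$.  Then
\begin{equation}\label{eq:ext}
\dim \stHom^{\gr}_A(\Omega^j T,T') = \left\{ \begin{array}{rl} 1, & \mbox{if}\ (m,\delta) = (n,\eps)\ \mbox{and}\ j \in \{0,3\} \\ 0, & \mbox{otherwise.} \end{array}\right.
\end{equation}
Consequently $\stHom_A(T^m_{\delta},T^n_{\eps})$ is one-dimensional if $m=n$, and is zero if $m \neq n$.  In particular each $P^n$ is spherical.
\end{propos}

\noindent
{\it Proof.}  The module $\Omega^jT$ is generated in length $j$, while $T'$ lies in lengths $0$ to $3$.  So we may assume that $0 \leq j \leq 3$.  The cases $j = 0$ and $j=1$ follow from Lemma \ref{lemma:lowdegree}, as $T$ is not projective.  Since $DA \cong A\gen{-4}$ and $T\gen{-4} \cong \Omega^{-4}T$, the graded Auslander-Reiten formula gives
$$\stHom^{\gr}_A(\Omega^jT,T') \cong D\stHom^{\gr}_A(T',\Omega^{j+1}T\gen{-4}) \cong D\stHom^{\gr}_A(\Omega^{3-j}T',T).$$
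This settles the cases $j = 2$ and $j = 3$.

The space $\stHom_A(T^m_{\delta},T')$ is the direct sum over $j$ of the spaces $\stHom^{\gr}_A(T^m_{\delta}\gen{j},T')$, and $T^m_{\delta}\gen{j} \cong \Omega^j T^m_{(-1)^j\delta}$.  If $m \neq n$, every summand vanishes.  If $m=n$, exactly one is nonzero: it occurs for $j=0$ when $\delta = \eps$, and for $j=3$ when $\delta = -\eps$.  $\Box$\\

We write $\sigma_n \in \StPic(A)$ for the twist along $P^n$.  By Propositions \ref{prop:commute} and \ref{prop:spherical}, these twists commute with one another.

We end this section with two lemmas that are used for both main theorems.  The first will identify our maximal tori.

\begin{lemma}\label{lemma:torus}  Let $\gamma, \gamma' \in \GL(A_1)$ preserve weights, and suppose that $\gamma \otimes \gamma'$ preserves the kernel of the multiplication map $A_1 \otimes A_1 \rightarrow A_2$.  Then $\gamma'$ is a scalar multiple of $\gamma$.  Moreover $\gamma$ is diagonal in the basis $a,b,e,f$, and its eigenvalues satisfy $\gamma_a^2 = \gamma_b^2 = \gamma_e\gamma_f$.
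\end{lemma}

\noindent
{\it Proof.}  Both maps scale $e$ and $f$, and they act on $ka+kb$ by invertible matrices $m$ and $m'$.  Put $\Delta = \mathrm{diag}(-q,q^{-1})$.  For $y \in ka+kb$ we have $ey = \Delta(y)e$ and $fy = \Delta^{-1}(y)f$.  Since $ae, be, af, bf$ are linearly independent, the hypothesis gives
$$\gamma_e\,\Delta m' = \gamma'_e\, m\Delta \qquad \mbox{and} \qquad \gamma_f\,\Delta^{-1}m' = \gamma'_f\, m\Delta^{-1}.$$
Hence $m$ is an eigenvector for conjugation by $\Delta^2$.  This conjugation fixes the diagonal matrices and scales the two off-diagonal matrix units by $q^4$ and $q^{-4}$.  The numbers $1$, $q^4$ and $q^{-4}$ are distinct and $m$ is invertible, so $m$ is diagonal.  The two equations now read $m' = (\gamma'_e/\gamma_e)m = (\gamma'_f/\gamma_f)m$, so $\gamma'$ is a multiple of $\gamma$.  The last claim comes from the relations $a^2=b^2=fe$.  $\Box$\\

Our invariants will take values in the abelian group
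$$\U = \K^{\times}/\{\pm t^iz^j\}, \qquad \mbox{where} \quad \K = \Z[t^{\pm 1},z^{\pm 1}]/(h).$$
Put $u_n = w_n(z)w_n(z^{-1})$.  Since $1+t$ divides $g$, we have $g^2 = 0$ in $\K$, and so $1-u_ng$ is a unit.

\begin{lemma}\label{lemma:units}  The elements $1-u_ng$, for $n \geq 0$, form a basis of a free abelian subgroup of $\U$.
\end{lemma}

\noindent
{\it Proof.}  A finite product $\prod_n (1-u_ng)^{m_n}$ equals $1-ug$, where $u = \sum_n m_nu_n \in \Z[z^{\pm 1}]$.  Suppose that it equals $\pm t^iz^j$ in $\K$.  The substitutions $t=-1$ and $t=-z$ kill both $g$ and $h$, and they give $\pm(-1)^iz^j = 1 = \pm(-1)^iz^{i+j}$.  So $i=j=0$ and the sign is $+$.  Thus $h$ divides $ug$, that is, $1+t$ divides $u$.  As $u$ does not involve $t$, it is zero.  The leading term of $u_n$ is $z^n$, so all $m_n$ vanish.  $\Box$

\section{The stable Picard group}

Let $\TT$ be the two-dimensional torus that corresponds to the bigrading of $A$.  Let $C$ and $N$ be its centralizer and normalizer in $\StPic(A)$.

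\begin{lemma}\label{lemma:finite}  The torus $\TT$ embeds as a maximal torus of $\Out^0(A)$, and $N/C$ is finite.
\end{lemma}

\noindent
{\it Proof.}  The group $\Out(A)$ acts on $\rad A/\mathrm{rad}^2 A = A_1$ with unipotent kernel, and its image preserves the quadratic relations.  The map $\TT \rightarrow \GL(A_1)$ is a closed embedding.  Any torus of $\Out^0(A)$ that contains $\TT$ preserves weights, so it has dimension at most $2$ by Lemma \ref{lemma:torus}.  Hence $\TT$ is maximal.

Now consider the stable center $\underline{Z} = \stEndo_{A^e}(A)$.  If $M$ represents an element of $\StPic(A)$, then tensoring with $M$ on the left and on the right gives two isomorphisms $\underline{Z} \rightarrow \stEndo_{A^e}(M)$.  Comparing them defines a linear action of $\StPic(A)$ on $\underline{Z}$, which extends the natural action of $\Out(A)$.  The group $N$ acts on $\TT$ by algebraic automorphisms, and it permutes the finitely many characters of $\TT$ that occur in $\underline{Z}$.  It is therefore enough to show that these characters span a lattice of rank two.

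We have $\underline{Z} = Z(A)/Z^{\mathrm{pr}}(A)$.  The ideal $Z^{\mathrm{pr}}(A)$ consists of the sums $\sum_i y_i\, y\, y_i^*$ with $y \in A$, where $\{y_i\}$ and $\{y_i^*\}$ are dual bases for $\tau$.  We may take these bases homogeneous, so $Z^{\mathrm{pr}}(A) \subseteq A_4$.  On the other hand $A_3$ is central, because a commutator of elements of $A_3$ and $A_1$ lies in $A_4 \cap \ker \tau = 0$.  Thus $A_3$ embeds in $\underline{Z}$, and it contains elements of degrees $t^3$ and $t^3z$.  $\Box$\\

For a bigraded left-right projective bimodule $M$, let $\chi(M)$ be the image in $\K$ of $\gdim (k \otimes_A M)$.

\begin{lemma}\label{lemma:chi}  The assignment $M \mapsto \chi(M)$ induces a homomorphism $\chi : C \rightarrow \U$ that is trivial on $C \cap \Out^0(A)$.  Each $\sigma_n$ lies in $C$, and $\chi(\sigma_n) = (1-u_ng)^2$.
\end{lemma}

\noindent
{\it Proof.}  The function $\chi$ is additive on short exact sequences of such bimodules.  It vanishes on the projective ones, since these are sums of shifts of $A \otimes A$.  By Lemma \ref{lemma:gradings} and Proposition \ref{prop:frattini}(1), every element of $C$ has a bigraded representative, and the value of $\chi$ on it is well defined up to a monomial.  Every bigraded module $Y$ is filtered by shifts of $k$, so
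$$\gdim (Y \otimes_A M) = \gdim Y \cdot \gdim(k \otimes_A M).$$
Hence $\chi$ is multiplicative.  As $\chi(A)=1$, its values on $C$ are units, and we obtain a homomorphism to $\U$.  If $M$ comes from an automorphism, then $k \otimes_A M$ is one-dimensional and $\chi(M)$ is a monomial.

Give the arrows of $R$ degree $t$, and write $P = P^n$.  Then $P$, $B_P$ and $M_P$ are bigraded, and so $\sigma_n \in C$.  The entries of $x_{\pm}$ lie in $\rad A$.  Therefore the $R$-module $k \otimes_A P^* = \Hom_A(P,k)$ is semisimple, isomorphic to $DV^n \otimes (S_+ \oplus S_-)$.  It follows that
$$k \otimes_A B_P \cong DV^n \otimes (T^n_+ \oplus T^n_-),$$
which has graded dimension $2u_ng$ by Lemma \ref{lemma:periodic}.  Thus $\chi(M_P) = 2u_ng-1$.  Taking a cosyzygy changes the sign, so $\chi(\sigma_n) = 1-2u_ng = (1-u_ng)^2$.  $\Box$\\

\begin{therm}\label{thm:stable}  The twists $\sigma_n$, for $n \geq 0$, form a basis of a free abelian subgroup of $\StPic(A)$.  This subgroup embeds in an abelian quotient of a subgroup of finite index in $\StPic(A)/\Out^0(A)$.  In particular, $\StPic(A)/\Out^0(A)$ is not finitely generated.
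\end{therm}

\noindent
{\it Proof.}  By Lemma \ref{lemma:finite} and Proposition \ref{prop:frattini}, the group $C/(C \cap \Out^0(A))$ has finite index in $\StPic(A)/\Out^0(A)$.  By Lemma \ref{lemma:chi}, $\chi(C)$ is an abelian quotient of it.  The $\sigma_n$ commute, and their images in $\chi(C)$ are independent by Lemma \ref{lemma:units}.  An abelian group of infinite rank is not finitely generated, which gives the last claim.  $\Box$\\

\begin{coro}  The group $\StPic(A)$ is not generated by $\Out(A)$ together with finitely many further elements.
\end{coro}

\noindent
{\it Proof.}  This follows from the theorem, because $\Out(A)/\Out^0(A)$ is finite.  $\Box$

\section{The derived Picard group}

Let $\Gamma$ be the Beilinson algebra of $A$,
$$\Gamma = \begin{pmatrix} A_0 & A_1 & A_2 & A_3 \\ 0 & A_0 & A_1 & A_2 \\ 0 & 0 & A_0 & A_1 \\ 0 & 0 & 0 & A_0 \end{pmatrix},$$
with diagonal idempotents $\iota_0, \ldots, \iota_3$.  It has dimension $32$, and its global dimension is at most $3$.  We write $\nu$ for the derived Nakayama functor, which is the Serre functor of $D^b(\rmod \Gamma)$.

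The $\Gamma$-modules are the length-graded $A$-modules that lie in lengths $0$ to $3$.  Discarding all other lengths gives an exact functor $Y \mapsto Y|$ from length-graded $A$-modules to $\Gamma$-modules.  For $0 \leq j \leq 3$ we have
\begin{equation}\label{eq:PI}
A\gen{j}| \cong \iota_j\Gamma \qquad \mbox{and} \qquad A\gen{j-4}| \cong D(\Gamma\iota_j) = \nu(\iota_j\Gamma).
\end{equation}
The second isomorphism comes from $DA \cong A\gen{-4}$.  As that is an isomorphism of bimodules, $\nu$ sends a map of projectives given by left multiplication to the map of injectives given by the same element.

\begin{lemma}\label{lemma:3spherical}  The $\Gamma$-module $T = T^n_+$ is $3$-spherical.  That is, $\Ext^j_{\Gamma}(T,T)$ is one-dimensional for $j=0,3$ and zero otherwise, and $\nu T \cong T[3]$.
\end{lemma}

\noindent
{\it Proof.}  Write the periodic complex of $P^n$ as an exact complex of graded modules $Q_j = V^n \otimes A\gen{j}$.  The differential $Q_j \rightarrow Q_{j-1}$ is $x_+$ for odd $j$ and $x_-$ for even $j$.  Since $Q_j| = 0$ for $j \geq 4$ and for $j \leq -5$, we obtain exact sequences
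\begin{gather*}
0 \rightarrow Q_3| \rightarrow Q_2| \rightarrow Q_1| \rightarrow Q_0| \rightarrow T \rightarrow 0, \\
0 \rightarrow T \rightarrow Q_{-1}| \rightarrow Q_{-2}| \rightarrow Q_{-3}| \rightarrow Q_{-4}| \rightarrow 0.
\end{gather*}
The first is a projective resolution, and $\Hom_{\Gamma}(Q_j|,T) = \Hom^{\gr}_A(Q_j,T)$ for all $j \geq 0$.  So the groups $\Ext^j_{\Gamma}(T,T)$ are the graded extension groups over $A$, and they are given by Lemma \ref{lemma:lowdegree} and (\ref{eq:ext}).  By (\ref{eq:PI}), $\nu$ takes the projective resolution to the injective resolution in the second sequence.  Hence $\nu T \cong T[3]$.  $\Box$\\

In particular $\Gamma$ has global dimension $3$.  By the theorem of Seidel and Thomas \cite{ST}, the twist along a spherical object is an auto-equivalence.  So the cone of the evaluation map
$$\RHom_{\Gamma}(T^n_+,\Gamma) \otimes T^n_+ \longrightarrow \Gamma$$
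is a two-sided tilting complex, and we denote its class by $\rho_n \in \DPic(\Gamma)$.

The weight defines a $\Z$-grading of $\Gamma$.  Let $\TT_1$ be the corresponding one-dimensional torus, and let $C_1$ be its centralizer in $\DPic(\Gamma)$.

\begin{lemma}\label{lemma:torusGamma}  The torus $\TT_1$ embeds as a maximal torus of $\Out^0(\Gamma)$, and $C_1$ has index at most $2$ in its normalizer.
\end{lemma}

\noindent
{\it Proof.}  Every outer automorphism of $\Gamma$ is represented by one that fixes each $\iota_j$.  Such an automorphism is a triple $(\gamma_0,\gamma_1,\gamma_2)$ in $\GL(A_1)^3$, acting on the three spaces of arrows, and $\gamma_0 \otimes \gamma_1$ and $\gamma_1 \otimes \gamma_2$ preserve the quadratic relations.  The inner ones among them are the triples of scalars, so $\TT_1$ embeds in $\Out^0(\Gamma)$.

Consider a torus of $\Out^0(\Gamma)$ that contains $\TT_1$.  Its preimage in the group of triples is an extension of a torus by a torus.  It is therefore commutative, and its elements preserve weights.  By Lemma \ref{lemma:torus}, each of them can be rescaled so that $\gamma_0=\gamma_1=\gamma_2$ is diagonal, with $\gamma_a = 1$ and $\gamma_b^2 = \gamma_e\gamma_f = 1$.  So the torus has dimension one.  The last claim holds because $\TT_1$ has only two algebraic automorphisms.  $\Box$\\

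\begin{therm}\label{thm:derived}  The group $\DPic(\Gamma)/\Out^0(\Gamma)$ has a subgroup of finite index with an abelian quotient in which the images of the twists $\rho_n$ are independent.  In particular it is not finitely generated.
\end{therm}

\noindent
{\it Proof.}  Let $\mathcal{D}$ be the bounded derived category of weight-graded $\Gamma$-modules.  Taking graded dimensions identifies its Grothendieck group with the free $\Z[z^{\pm 1}]$-module on $1,t,t^2,t^3$.  As a polynomial in $t$, $h$ is monic of degree $4$ with constant term $1$, so we may identify this module with $\K$.

We first compute the action of $\nu$ on $\K$.  For $0 \leq j \leq 3$, split $t^jh$ into its terms of length at most $3$ and its terms of length at least $4$.  By (\ref{eq:PI}) this gives
$$t^jh = \gdim (\iota_j\Gamma) + t^4\,\gdim \nu(\iota_j\Gamma).$$
The left side is zero in $\K$, and the classes of the projectives form a basis.  Hence $\nu$ acts as multiplication by $-t^{-4}$.

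Next we extend scalars to $\Q(z)$.  We have
$$\K \otimes_{\Z[z^{\pm 1}]} \Q(z) \cong \Q(z)[t]/(1+t)^2 \times \Q(z) \times \Q(z),$$
and $t^4$ corresponds to $(1-4(1+t),\, z^4,\, z^{-4})$.  This element generates the whole $\Q(z)$-algebra.  Therefore a $\Z[z^{\pm 1}]$-linear automorphism of $\K$ that commutes with $\nu$ also commutes with $t$, and so it is multiplication by a unit of $\K$.

By Proposition \ref{prop:frattini}(1), each element of $C_1$ has a graded representative, which is unique up to a shift of weights.  It induces an auto-equivalence of $\mathcal{D}$, since its dual is graded as well and the unit and counit are homogeneous.  This auto-equivalence commutes with shifts of weight and with the Serre functor $\nu$.  So it acts on $\K$ as multiplication by a unit, and we obtain a homomorphism $\chi_1 : C_1 \rightarrow \U$.

To evaluate $\chi_1$, we apply the auto-equivalence to the simple top $S$ of $\iota_0\Gamma$, whose class is $1$.  An element of $C_1 \cap \Out^0(\Gamma)$ sends $S$ to a shift of itself in weight, so it lies in the kernel of $\chi_1$.  The module $T^n_+$ is graded by weight, and hence $\rho_n \in C_1$.  The projective resolution in Lemma \ref{lemma:3spherical} shows that $\RHom_{\Gamma}(T^n_+,S) \cong DV^n$, in cohomological degree zero.  Thus $\rho_n$ sends $S$ to the cone of a map $DV^n \otimes T^n_+ \rightarrow S$, and
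$$\chi_1(\rho_n) = 1-u_ng.$$
These elements are independent by Lemma \ref{lemma:units}.  Lemma \ref{lemma:torusGamma} and Proposition \ref{prop:frattini}(2) complete the proof.  $\Box$

\section{Examples and questions}

\subsection{The twists on the simple module}

For $n=0$ we have $E=F=0$ and $K=1$.  The periodic complex then comes from the identity $(a+b)(a-b) = 0$, and $T^0_{\pm} = A/(a \pm b)A$.  So $\sigma_0$ is close to the twists in \cite{Dug}, with a pair of exact zero divisors in the place of a nilpotent element.

For general $n$, the proof of Lemma \ref{lemma:chi} shows that $\Omega\sigma_n(k)$ is the kernel of a surjection
$$(T^n_+ \oplus T^n_-)^{n+1} \longrightarrow k.$$
It has dimension $16(n+1)^2-1$.  These modules play the part of endo-trivial modules for $A$.  All of them have the same class as $\Omega k$ in the Grothendieck group $\Z/16\Z$ of $\stmod A$, so the grading is essential for telling the twists apart in this way.

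\subsection{Discussion and open questions}

We have not determined either Picard group.  It would be interesting to know whether $\StPic(A)$ is generated by $\Out(A)$, the syzygy functor and the twists $\sigma_n$, and to answer the corresponding question for $\Gamma$.

Our hypotheses on $k$ enter through the representation theory of $U_q(\mathfrak{sl}_2)$.  They allow every algebraically closed field of characteristic zero, and every one of odd characteristic except $\overline{\mathbb{F}}_p$.  Our argument says nothing about characteristic $2$ or about $\overline{\mathbb{F}}_p$.  The latter case seems to need a new idea, since the simple modules of $U_q(\mathfrak{sl}_2)$ have bounded dimension when $q$ is a root of unity.

Finally, one may ask which property of $p$-groups is responsible for Puig's theorem.  Theorem \ref{thm:stable} shows that it is not enough for an algebra to be local and symmetric.  A natural candidate is finite generation of cohomology.  Suppose that $\Lambda$ is a local symmetric algebra and that $\Ext^*_{\Lambda}(k,k)$ is a noetherian module over the Hochschild cohomology ring.  Is $\StPic(\Lambda)/\Out^0(\Lambda)$ then finitely generated?

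\end{document}
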